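# Almost every surgery on a knot has a unique surgery description: the sharp count

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kegel and Schmalian proved that every non-trivial knot $K\subset S^3$ has infinitely many surgeries with a unique surgery description along a knot. We prove that almost every surgery on $K$ has this property, and we determine the size of the exceptional set. Among the roughly $12N^2/\pi^2$ slopes of height at most $N$, the number of exceptions has order exactly $N\log^2N$. Outside any fixed bounded neighbourhood of the slope $0$ it is $\frac{6}{\pi^2}N\log^2N+O(N\log N)$, with leading constant independent of $K$.

## 1. Introduction

Knots are unoriented knots in $S^3$, up to isotopy. We write $E(K)$ for the exterior of $K$, $K(x)$ for its $x$-surgery, and $\cong$ for orientation-preserving diffeomorphism. Slopes $p/q$ are in lowest terms with $p\ge0$, and have *height* $H(p/q)=\max(p,|q|)$. Put
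$$\mathcal S(K)=\{x\in\mathbb Q:\ K(x)\cong K'(x')\text{ for some }(K',x')\ne(K,x)\}.$$
Thus $x\notin\mathcal S(K)$ exactly when $K(x)$ has a *unique surgery description* in the sense of [KS].

### Previous results

The best general result known to us is [KS, Theorem 1.1]: for every non-trivial $K$, the set $\mathbb Q\setminus\mathcal S(K)$ is infinite. The slopes found there have prime numerator, so they have density zero. The obstruction used is the linking form, which cannot exclude an integer surgery when $q$ is a square modulo $p$. Kegel and Schmalian also find infinitely many integers outside $\mathcal S(K)$ when $K$ is a hyperbolic L-space knot [KS, Theorem 1.4].

More is known if one requires $x'=x$. A slope $x$ is *characterising* if $K(x)\cong K'(x)$ implies $K'=K$. Every slope with sufficiently large denominator is characterising, by Lackenby, McCoy and Sorya [La, Mc1, So].

No such statement holds for $\mathcal S(K)$. Call
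$$\frac rs+\frac1{ms^2}=\frac{mrs+1}{ms^2}\qquad(s\ge2,\ \gcd(r,s)=1,\ m\ne0)$$
a *cable slope*. By Gordon [Go, Corollary 7.3], this surgery on $K$ is also $(rs+1/m)$-surgery on the cable $C_{r,s}(K)$. So $\mathcal S(K)$ contains every cable slope, as Motegi observed (see [KS, Proposition 2.3]).

### New results

Throughout, $K$ is an arbitrary non-trivial knot.

**Theorem A.** *As $N\to\infty$,*
$$\#\{x\in\mathcal S(K):H(x)\le N\}\asymp_K N\log^2N .$$
*Moreover, for every $\varepsilon>0$,*
$$\#\{x\in\mathcal S(K):H(x)\le N,\ |x|\ge\varepsilon\}=\frac6{\pi^2}N\log^2N+O_{K,\varepsilon}(N\log N).$$

In particular, the slopes giving a unique surgery description have density one, and they are dense in $\mathbb R$. We do not determine whether the asymptotic formula also holds for $\varepsilon=0$. The upper bounds come from the following result.

**Theorem B.** *There are sets $R(p)\subset\mathbb Z/p$, for $p\ge1$, such that every $p/q\in\mathcal S(K)$ with $p\geq 1$ is a cable slope or has $q\bmod p\in R(p)$, and*
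$$\sum_{p\le N}|R(p)|\ll_K N\log N,\qquad |R(p)|\ll_{K,\varepsilon}p^{1/2+\varepsilon}.$$

Only finitely many cable slopes have a given numerator $p\ge2$. Hence for *every* sufficiently large $p$, infinitely many surgeries on $K$ with first homology $\mathbb Z/p$ have a unique surgery description. We can also fix the denominator.

**Theorem C.** *Let $q$ be squarefree.*

1. *There is $C=C(K)$ such that $p/q\notin\mathcal S(K)$ whenever $|q|>C$ and $p>Cq^2$.*
2. *If $K$ is hyperbolic, then for all sufficiently large $p$, $K(p/q)\cong K'(x')$ implies $x'=p/q$.*
3. *If $K$ is hyperbolic and $|q|\ge3$, then $p/q\notin\mathcal S(K)$ for all sufficiently large $p$. If $K$ is hyperbolic and has a positive L-space surgery, then all sufficiently large integers lie outside $\mathcal S(K)$.*

The squarefree hypothesis is necessary, since every other denominator occurs in infinitely many cable slopes. The last assertion improves [KS, Theorem 1.4] from infinitely many integers to all large integers.

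### Method

Section 2 reduces to the case that $x'$ has bounded denominator, following the strategy of [La, So, KS]. Section 3 uses correction terms to show that some progression $0,q,\dots,(h-1)q$ is then very evenly distributed modulo $p$. Section 4, the main step, turns this into a congruence with small coefficients. Section 5 counts the solutions.

Comparing correction terms along a homology class is an idea from work on lens space surgeries and rational genus [Ra2, Gr, NW2]. A related arithmetic problem for lens spaces is studied in [SR]. Section 4 is in the spirit of Kesten's theorem on bounded remainder intervals [Ke]. We do not use the results of these five papers.

## 2. Bounding the second denominator

We regard torus knots as cables of the unknot. Call $(K,p/q)$ *degenerate* if $K=C_{r,s}(J)$ and $|p-rsq|=1$. In that case $K(p/q)\cong J(p/(qs^2))$, and $p/(qs^2)$ is a cable slope.

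Let $Y_0,Y_1,\dots$ be the JSJ pieces of $E(K)$, where the *outermost* piece $Y_0$ contains the boundary. We use the following known facts. For (F1) and (F2) see [Bu, Mo], [Go, Lemma 3.3] and [So, §3]; see also [KS, §4].

**(F1)** Each $Y_i$ is hyperbolic, a composing space, a cable space or a torus knot exterior. The meridional filling of $Y_0$ is not hyperbolic. If $Y_0$ is Seifert fibred, its fibre on $\partial E(K)$ is meridional or integral.

**(F2)** If $|q|>8$ and $(K,p/q)$ is non-degenerate, then the JSJ pieces of $K(p/q)$ are $Z=Y_0(p/q)$ and the $Y_i$ with $i\ge1$. The piece $Z$ has one of four mutually exclusive types.

- **(H)** $Y_0$ and $Z$ are hyperbolic.
- **(P)** $Y_0$ is a composing space. Then $Z$ is Seifert fibred over a planar surface with at least two boundary components. Its only singular fibre is the surgery core, of order $|q|$.
- **(C)** $K=C_{r,s}(J)$ with $J$ non-trivial. Then $Z$ is Seifert fibred over a disc with two singular fibres, of orders $s$ and $|p-rsq|$. On $\partial Z=\partial E(J)$, the fibre has slope $r/s$ and the rational longitude of $Z$ has slope $p/(qs^2)$.
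- **(T)** $K=T_{r,s}$. Then $Z$ is Seifert fibred over $S^2$ with three singular fibres, of orders $|r|$, $s$ and $|p-rsq|$. The last is the surgery core.

In the Seifert cases the fibration extends that of $Y_0$. Each bounded Seifert piece above has a unique fibration over an orientable base, up to isotopy. Two manifolds of type (T) that are diffeomorphic as oriented manifolds are so by a fibre-preserving map [Or].

**(F3)** In type (H), once $|q|$ exceeds a universal constant, the core is a geodesic of length $O(q^{-2})$, with a universal implied constant ([HK, FPS]; see [KS, Theorem 4.12 and Lemma 4.13]).

**(F4)** (Thurston; see [La, §2].) For a fixed hyperbolic manifold there are $\ell_0>0$ and a finite set of slopes on each boundary torus with the following property. Filling some of the tori along slopes outside these sets gives a hyperbolic manifold. In it the cores are geodesics, and all other primitive closed geodesics have length at least $\ell_0$.

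**(F5)** [GL] An orientation-preserving diffeomorphism between exteriors of non-trivial knots preserves all slopes, and the knots are equal.

**Proposition 2.1.** *There is $C_0=C_0(K)$ with the following property. Suppose that $p\ge1$, $|q|>C_0$, and $K(p/q)\cong K'(p/q')$ with $(K',q')\ne(K,q)$. Then one of the following holds:*

1. *$|q'|\le C_0$;*
2. *$p/q$ is a cable slope;*
3. *$K=C_{r,s}(J)$, $p\le C_0|q|$, and $p-rsq$ divides a non-zero integer $p+t$ with $|t|\le C_0$.*

*If $K$ is hyperbolic, the hypothesis $|q|>C_0$ may be replaced by $p>C_0$.*

*Proof.* Take $C_0$ large and suppose $|q'|>C_0$. If $(K,p/q)$ is degenerate, then (3) holds with $t=0$. So assume it is not. By (F2), $K(p/q)$ is not a surgery on the unknot.

As long as $(K',p/q')$ is degenerate, replace it by the corresponding surgery on its companion. This increases $|q'|$, and the process stops. If it arrives at $(K,p/q)$, then (2) holds. It therefore suffices to prove that $(K',q')=(K,q)$ when both pairs are non-degenerate.

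Let $f:K'(p/q')\to K(p/q)$ be an orientation-preserving diffeomorphism respecting the JSJ decompositions. Let $Z'$ and $Z$ be the pieces containing the cores.

*Step 1: $f(Z')=Z$.* Suppose instead that $f(Z')=Y_i$ with $i\ge1$. The finitely many $Y_i$ depend only on $K$. So for large $C_0$ they contain neither the short geodesic of (F3) nor a singular fibre of order $|q'|$. They also have boundary. Thus $Z'$ has type (C), say $K'=C_{r',s'}(J')$, and $Y_i$ is a torus knot exterior with a singular fibre of order $s'$. In particular $s'$ is bounded in terms of $K$.

Let $\nu$ be the image on $\partial Y_i$ of the meridian of $J'$. By (F2), its distance from the rational longitude of $Y_i$ is
$$|q'|s'^2/\gcd(p,s'^2)\ge|q'|.$$
We reach a contradiction by showing that $\nu$ lies in a finite set depending only on $K$.

Let $Y_j$ be the piece of $E(K)$ adjacent to $Y_i$. The outermost piece of $f(E(J'))$ is $Y_j$ if $j\ge1$, and is $Y_0(p/q)$ if $j=0$.

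If $Y_j$ is hyperbolic, then by (F1) the $\nu$-filling of this outermost piece is not hyperbolic. Since $p/q$ avoids the finite set of (F4), the slope $\nu$ belongs to the finite set of (F4) for $Y_j$.

If $Y_j$ is Seifert fibred, then by (F1) the slope $\nu$ has distance at most $1$ from its fibre. It also has distance $s'$ from the fibre of $Y_i$. The two fibre slopes differ, because $\partial Y_i$ is a JSJ torus. Again there are finitely many possibilities for $\nu$.

*Step 2.* Now $Z$ and $Z'$ have the same type. If $f$ can be chosen to take core to core, then (F5) gives $(K',q')=(K,q)$.

In type (H), $f|_{Z'}$ is isotopic to an isometry, by Mostow rigidity together with Waldhausen's theorem or, in the closed case, [GMT]. It then takes core to core by (F3) and (F4). In type (P), uniqueness of the fibration gives the same conclusion.

In type (C), $f$ restricts to a map $E(J')\to E(J)$. By (F2) and (F5),
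$$J'=J,\qquad r'/s'=r/s,\qquad p/(q's'^2)=p/(qs^2).$$
Hence $(K',q')=(K,q)$.

In type (T), write $K'=T_{r',s'}$ and take $f$ fibre-preserving. If $f$ does not take core to core, we show that (3) holds instead. In that case
$$|p-r's'q'|\in\{|r|,s\},\qquad |p-rsq|\in\{|r'|,s'\}.$$
So $r's'q'=p+t$ with $t\in\{\pm r,\pm s\}$, and $p-rsq$ is a proper divisor of this non-zero integer. From $|p-rsq|\le|p+t|/2$ we get $p\le2|rsq|+|t|$. This is (3).

Finally, for hyperbolic $K$ we used $|q|>C_0$ only to keep $p/q$ out of the finite set in (F4). The condition $p>C_0$ does this too. ∎

## 3. Correction terms

For $p,q>0$ there is an affine identification of $\mathrm{Spin}^c(K(p/q))$ with $\mathbb Z/p$: adding $1$ corresponds to adding a generator of $H^2$ (see [Wu, §4]). Write $d(i)$ for the correction terms of $K(p/q)$, and $D(i)$ for those of $p/q$-surgery on the unknot.

By [OS, Proposition 4.8],
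$$D(i)=\frac{(2i+1-p-q)^2}{4pq}-\frac14-D^*(i)\qquad(0\le i<p+q),\tag{1}$$
where $D^*$ lists the correction terms of a lens space of order $q$, and so has period $q$. Let $[i]$ denote the least non-negative residue of $i$ modulo $p$. Then (1) gives
$$D(i+q)-D(i)=\frac{2[i]+1-p}{p}.\tag{2}$$

The Ni–Wu formula [NW1, Proposition 1.6 and Remark 2.10], valid for every knot, says
$$d(i)=D(i)-2\Psi(i),\qquad \Psi(i)=V_{\lfloor\min(i,\ p+q-1-i)/q\rfloor}\qquad(0\le i<p).\tag{3}$$
Here the $V_j=V_j(K)$ are non-negative integers with $V_j-V_{j+1}\in\{0,1\}$ [Ra1, Proposition 7.6]. We regard $\Psi$ as a function on $\mathbb Z/p$. Its formula remains valid for $p\le i<p+q$, where the value is $V_0$. As $i$ runs from $0$ to $p$, the function $\Psi$ falls from $V_0$ and then rises back to $V_0$. So it has at most $2V_0$ jumps.

**Lemma 3.1.** *Let $K'$ be any knot, $p\ge2$, and $q'$ prime to $p$. There is a generator $z$ of $H^2(K'(p/q'))$ such that, for every $\mathrm{Spin}^c$ structure $\mathfrak s$,*
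$$|d(\mathfrak s+z)-d(\mathfrak s)|\le2,\qquad \tfrac12\big(d(\mathfrak s+z)-2d(\mathfrak s)+d(\mathfrak s-z)\big)\equiv q'/p\pmod 1 .$$

*Proof.* Reversing orientation negates $d$ and $q'$, so assume $q'>0$. Use (2) and (3) for $(K',p/q')$, and let $z$ act by $i\mapsto i+q'$. The congruence follows from (2), since $\Psi$ is integer-valued.

Let $0\le i<p$. Passing from $i$ to $i+q'$ replaces $\min(i,p-1-i+q')$ by $\min(i+q',p-1-i)$.

If $2i+1\le p$, the minimum increases by an amount in $[0,q']$. So $d(i+q')-d(i)\in(-1,0]+\{0,2\}$.

If $2i+1>p$, it decreases by such an amount. So $d(i+q')-d(i)\in(0,1)-\{0,2\}$. ∎

**Definition.** Let $q$ and $h$ be prime to $p$, with $1\le h\le p/2$. Put
$$P=\{xq:0\le x<h\}\subset\mathbb Z/p .$$
The pair $(q,h)$ is *$B$-balanced modulo $p$* if:

- **(B1)** $qh^2\equiv c\pmod p$ for an integer $c$ with $0<|c|\le B$;
- **(B2)** there is a function $G:\mathbb Z/p\to[-1,1]$ such that
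$$G(i)-G(i-1)-\frac hp+\mathbf 1_P(i)$$
is an integer for all $i$, and is zero outside a set $\mathcal E$ of at most $B$ residues.

Replacing $q$ by $-q$ translates $P$, so it preserves this property.

**Proposition 3.2.** *There is $B=B(K)$ such that, if $p\ge2$ and $K(p/q)\cong K'(p/q')$ with $|q'|\le C_0$, then some pair $(q,h)$ is $B$-balanced modulo $p$, with $c=q'$.*

*Proof.* Mirroring both knots if necessary, assume $q>0$. The class $z$ of Lemma 3.1 acts on $\mathrm{Spin}^c(K(p/q))=\mathbb Z/p$ by adding a unit $k$. After changing its sign if necessary, $k\equiv qh$ with $1\le h\le p/2$. Set
$$G(i)=\tfrac12\big(d(i+q)-d(i+q-k)\big)\in[-1,1].$$
By (2) and (3),
$$G(i)=\sum_{x=0}^{h-1}\frac{2[i-xq]+1-p}{2p}-\Psi(i+q)+\Psi(i+q-k).$$
From $i-1$ to $i$, the sum increases by $h/p-\mathbf 1_P(i)$. This gives (B2), with $|\mathcal E|\le4V_0$.

It follows that $G(i)-G(i-k)\equiv hk/p\pmod1$. By Lemma 3.1, the same difference is $q'/p$ modulo $1$. So $hk\equiv q'\pmod p$, which is (B1). ∎

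## 4. The structure of balanced pairs

Call an integer $X$ *$C$-special modulo $p$* if $0<|X|\le p$ and there are integers $A,c_0,c_1$ with
$$|AX|\le Cp,\qquad 0<|c_0|\le C,\qquad |c_1|\le C,$$
such that
$$AX\equiv c_0\pmod p\qquad\text{or}\qquad AX^2+c_1X+c_0\equiv0\pmod p .$$
Write $\langle y\rangle$ for a residue of $y$ modulo $p$ of least absolute value.

**Theorem 4.1.** *For every $B$ there is $C$ with the following property. If $p>C$ and $(q,h)$ is $B$-balanced modulo $p$, then $h$ is $C$-special, or $\langle nqh\rangle$ is $C$-special for some $1\le n\le200$.*

The rest of this section is the proof. Implied constants depend only on $B$. "Bounded" means $O(1)$, and "special" means $C$-special for a bounded $C$. Congruences between integers are modulo $p$.

Put $k=\langle qh\rangle$ and $\phi=h/p\le1/2$. The letter $w$ always denotes a number $\langle nk\rangle$ with $1\le n\le200$. We may assume $p>200$, so that
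$$w\ne0,\qquad hw\equiv nc .$$

**Lemma 4.2.** *Let $(X,Y)$ be $(h,w)$ or $(w,h)$. Suppose $AX+eY\equiv c'$, where $|AX|\ll p$ and $e,c'$ are bounded integers, not both zero. Then $X$ is special.*

*Proof.* If $e=0$, this is the first congruence in the definition. Otherwise multiply by $X$ to get $AX^2-c'X+enc\equiv0$. ∎

### 4.1 Three gaps

If $h=1$ then $h$ is special, so assume $h\ge2$. Choose $r,s\in\{1,\dots,h-1\}$ minimising $a=[rq]$ and $b=[-sq]$.

The three-gap theorem [Sós, vR] says that $r+s\ge h$, and describes the gaps of $P$ as follows. If $x$ lies in the integer interval $I_i$ of the table, then the next point of $P$ after $xq$ is $(x+r_i)q$, at distance $a_i$. The last two columns define further notation.

| $i$ | $I_i$ | $m_i=\#I_i$ | $r_i$ | $a_i$ | $e_i$ | $v_i$ |
|---|---|---|---|---|---|---|
| 1 | $[0,h-r)$ | $h-r$ | $r$ | $a$ | $m_1$ | $a$ |
| 2 | $[s,h)$ | $h-s$ | $-s$ | $b$ | $m_2$ | $-b$ |
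| 3 | $[h-r,s)$ | $r+s-h$ | $r-s$ | $a+b$ | $-m_3$ | $a-b$ |

Adding up the gaps gives $sa+rb=p$. Direct substitution then gives
$$(h-e_i)a_j-v_ir_j=p\qquad(i\ne j).\tag{4}$$
Also $v_i\equiv q(h-e_i)$. Multiplying by $nh$ gives
$$nv_ih+e_iw\equiv nc.\tag{5}$$

Inside a gap, $G$ increases by $\phi$ at every residue outside $\mathcal E$. A run of such residues has length at most $2/\phi$. So every gap has length $O(1/\phi)$. Since $m_1,m_2\ge1$, both $a$ and $b$ occur as gaps, and therefore
$$a_i\phi\ll1,\qquad |v_i|\phi\ll1\qquad(i=1,2,3).\tag{6}$$

By Lemma 4.2, applied to $hw\equiv nc$ or to (5), the theorem holds in each of these situations:

- **(S1)** $h|w|\ll p$ for some $w$;
- **(S2)** some $m_i$ is bounded;
- **(S3)** for some $i$ and $w$, the number $v_i$ is bounded and $m_i|w|\ll p$.

### 4.2 A height function

For $0\le x<h$, put $\theta(x)=G(xq)+1$ if $xq\notin\mathcal E$. Otherwise let $\theta(x)$ be the fractional part of $G(xq)$. In the first case $\theta(x)=G(xq-1)+\phi$. Hence
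$$0\le\theta(x)\le1+\phi,\qquad\theta(x)\equiv\theta(0)+xk/p\pmod1.\tag{7}$$

Call $x$ *regular* if the closed arc from $xq$ to the next point of $P$ misses $\mathcal E$. At most $2B$ values of $x$ are irregular. For regular $x\in I_i$,
$$\theta(x+r_i)-\theta(x)=\delta_i:=a_i\phi-1.\tag{8}$$
We call $x\mapsto x+r_i$ a *step of type $i$*. Together the steps form a permutation of $[0,h)$.

**Lemma 4.3.** *Let $\Omega\subset[0,h)$ be a union of at most two integer intervals, and let $\sigma=\pm1$. Suppose that for all but $O(1)$ elements $x\in\Omega$ there is $x'$ with*
$$\sigma\big(\theta(x')-\theta(x)\big)\ge\phi+\tfrac1{100}.$$
*Then $|\Omega|\,|w|\ll p$ for some $w$.*

*Proof.* This is trivial if $|\Omega|$ is bounded. Otherwise the hypothesis holds on $u\gg|\Omega|$ consecutive integers. By (7), their values $\theta(x)$ lie in an interval of length $99/100$. So the points $xk/p$, for $0\le x<u$, miss an open arc of length $1/100$ in $\mathbb R/\mathbb Z$.

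By Dirichlet's theorem there are coprime integers $m,n$ with $1\le n\le u$ and $|nk/p-m|<1/u$. For $0\le x<n$, the points $xk/p$ are displaced from the equally spaced points $xm/n$ by less than $1/n$, all in the same direction. Their gaps are therefore shorter than $2/n$. Thus $n<200$, and $|\langle nk\rangle|<p/u$. ∎

### 4.3 The case $\phi>1/4$

By (6), all the $v_i$ are bounded. By (S3), it suffices to apply Lemma 4.3 to one of the intervals $I_i$.

If $\max(a,b)\ge3$, then two of the $\delta_i$ differ by at least $3\phi$. So some $|\delta_i|\ge3\phi/2>\phi+1/8$, and Lemma 4.3 applies to $I_i$ by (8).

We cannot have $a=b$. Indeed, that would give $p\mid r+s$, whereas $0<r+s<2h\le p$.

So we may assume $\{a,b\}=\{1,2\}$. Replacing $q$ by $-q$ exchanges $a$ and $b$, so take $a=1$ and $b=2$. Put
$$g=p-2h=m_3-m_1\ge0 .$$
Then
$$\delta_1=-\phi-g/p,\qquad\delta_2=-g/p,\qquad\delta_3=\phi-g/p .$$

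Start at $x\in I_1\cup I_3=[0,s)$. After one step of type 1 or 3, followed by $J(x)\le h/s$ steps of type 2, we first return to $[0,s)$. The return point is $x+r \bmod s$. These paths share no steps, so all but $2B$ of them take only steps from regular points.

*Suppose $g>s/10$.* For $x\in I_1$ we have $(J(x)+1)s>r\ge h-s$. Hence $J(x)+1\ge h/(2s)$. Along a regular path from $x$, the function $\theta$ drops by
$$\phi+(J(x)+1)\frac gp\ \ge\ \phi+\frac{\phi g}{2s}\ >\ \phi+\frac1{80}.$$
So Lemma 4.3 applies to $I_1$.

*Suppose $g\le s/10$.* Let $\Omega$ be the set of $x\in I_3$ whose return point is in $I_3$. The return map is a rotation, so $\Omega$ is a union of at most two intervals, and $|\Omega|\ge m_3-m_1=g$. Follow the path from $x\in\Omega$ and then take one more step. For all but $4B$ such $x$, the function $\theta$ rises by
$$2\phi-(J(x)+2)\frac gp\ \ge\ 2\phi-\frac{3\phi g}{s}\ >\ \phi+\frac18 .$$
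Lemma 4.3 gives $g|w|\ll p$. Since $gw\equiv-2nc$, the number $w$ is special.

### 4.4 The case $\phi\le1/4$

Let $L$ be a constant, sufficiently large in terms of $B$. The implied constants in (9)–(12) will not depend on $L$. By (S2), we may assume that all $m_i\ge L$.

*Step 1: a gap far from the mean length.* Since $\delta_3-\delta_1-\delta_2=1$, we can fix $i$ with $|\delta_i|\ge1/3$. By (7) and (8), the values of $\theta$ at regular points of $I_i$ lie in an interval of length
$$\omega=1+\phi-|\delta_i|<1 .$$
We claim that, for some $w$,
$$m_i|w|/p\ll\omega.\tag{9}$$

If $\omega\ge1/3$, this follows from Lemma 4.3, because $|\delta_i|\ge\phi+1/12$.

If $\omega<1/3$, take $w=k$. Whenever $x$ and $x+1$ are regular points of $I_i$, (7) forces $\theta(x+1)-\theta(x)=k/p$ exactly. Summing along a longest run of regular points gives (9).

Fix this $w=\langle nk\rangle$. By (S1), we may assume $h|w|\ge Lp$. Then (9) gives $m_i<h/3$. Fix $j$ with $m_j\ge h/3$, so that $j\ne i$. Note that $0<|r_j|<h$.

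*Step 2: drift along the frequent gap.* Put $\rho=\phi+|w|/p$. We claim that
$$h|\delta_j|\ll|r_j|\,\rho.\tag{10}$$

The interval $I_j$ contains $3u$ consecutive regular points, with $u\gg h$. Let $I$ be the middle $u$ of them, and put $t=\lfloor u/|r_j|\rfloor+1$. By (8),
$$\theta(x+tr_j)-\theta(x)=t\delta_j\qquad(x\in I).$$
So $\theta(I)$ lies in an interval of length $1+\phi-t|\delta_j|$.

On the other hand, as $x$ moves through $I$ in increments of $n$, the value $\theta(x)\bmod 1$ moves in increments of $w/p$. Since $u\gg h$ and $h|w|\ge Lp$, it travels all the way round the circle. Any interval containing $\theta(I)$ therefore has length at least $1-|w|/p$. Thus $t|\delta_j|\le\rho$, which gives (10).

*Step 3: reduction to $|r_jw|\ll p$.* By (4), $v_ir_j=p\delta_j-e_ia_j$. Multiply by $\phi/|r_j|$ and use (6) and (10) to get
$$|v_i|\phi\ll\rho+m_i/|r_j|.\tag{11}$$

If $i\in\{1,2\}$, then $1+\delta_i=|v_i|\phi$. If $i=3$, then $1-\delta_3=\pm v_3\phi-2\delta_j$. In either case
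$$\omega\le\phi+|v_i|\phi+2|\delta_j|.$$
Combining this with (9), (10) and (11) gives
$$m_i|w|/p\ll\phi+|w|/p+m_i/|r_j|.$$
Since $m_i\ge L$, the middle term can be absorbed on the left:
$$m_i|w|/p\ll\phi+m_i/|r_j|.\tag{12}$$

Suppose $m_i/|r_j|\le\phi$. Then (12) gives $\rho\ll\phi$, so $v_i$ is bounded by (11), and (S3) applies. In the remaining case, (12) gives
$$|r_jw|\ll p.\tag{13}$$

*Step 4: an exact relation.* Put $y=p\delta_j=a_jh-p$. Since $r_jq\equiv a_j$, we have $r_jk\equiv y$. So there are integers $M,\ell,e$ with
$$hw=Mp+nc,\qquad r_jw=\ell p+ny,\qquad hy=ep+r_jc .$$
By (6) and (13), $\ell$ is bounded. By (10) and (13),
$$|e|\le h|\delta_j|+|c|\ll\frac{|r_j|(h+|w|)}p+1\ll\frac h{|w|}+1.\tag{14}$$

Now
$$epw=(hw)y-(r_jw)c=p(My-\ell c).$$
Divide by $p$, and substitute $y=a_jh-p$ and $Mp=hw-nc$. This gives
$$ew+Ah=(n-\ell)c,\qquad\text{where }A=w-Ma_j.\tag{15}$$
There are three cases.

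- *$A=0$.* Then $M$ divides $w$, hence divides $hw-Mp=nc\neq 0$. So $M$ is bounded, and (S1) applies.
- *$A\ne0$ and $|w|\ge h$.* Then $e$ is bounded by (14), and $|Ah|\ll p$ by (15). Also by (15), $e$ and $(n-\ell)c$ are not both zero. Lemma 4.2 shows that $h$ is special.
- *$A\ne0$ and $|w|<h$.* Then $|ew|\ll h\le p$ by (14). So $A$ is bounded by (15). Lemma 4.2, with the roles of $A$ and $e$ exchanged, shows that $w$ is special.

This proves Theorem 4.1. ∎

## 5. Counting special integers

For $t,W\ge1$, let $\mathcal R(t,W)$ be the number of pairs $(\beta\bmod2t,\ \Delta)$ with $\Delta\in\mathbb Z$, $|\Delta|\le W$ and $\beta^2\equiv\Delta\pmod{4t}$. We estimate it by the classical reduction of binary quadratic forms.

**Lemma 5.1.** *For $T,W\ge1$,*
$$\sum_{t\le T}\mathcal R(t,W)\ll TW+T\sqrt W\log(2T).$$

*Proof.* Counting the values of $\Delta$ for each $\beta$ gives $\mathcal R(t,W)\le W+2t$. This settles the case $T\le W$, so assume $T>W$.

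Write $[a,b,c]$ for the form $ax^2+bxy+cy^2$. We consider only integral forms with $a,c\ge1$ and $b\ge0$. Choosing a large representative of $\beta$, each pair gives such a form
$$Q=[t,\ \beta,\ (\beta^2-\Delta)/4t],$$
of discriminant $\Delta$.

Call $[a,b,c]$ *terminal* if $b<2\min(a,c)$ or $b\ge a+c$. A non-terminal form with $a\le c$ equals $Q'(x+y,y)$, where $Q'=[a,\,b-2a,\,a-b+c]$. The form $Q'$ is of the same kind and has smaller middle coefficient. The case $c\le a$ is symmetric.

Hence $Q=Q_0\circ\gamma$, with $Q_0$ terminal and $\gamma\in SL_2(\mathbb Z)$ having non-negative entries. The form $Q_0$ and the first column $(x,y)$ of $\gamma$ determine $\Delta$, $t=Q_0(x,y)$ and $\beta\bmod2t$.

By symmetry, consider only $Q_0=[a,b,c]$ with $a\le c$. Then $a\le T$. In both cases below $c-a\le W$, so $c\le2T$. The number of possible columns is therefore at most
$$(1+\sqrt{T/a})(1+\sqrt{T/c})\ll T/\sqrt{ac}.$$
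It remains to show that $\sum_{Q_0}(ac)^{-1/2}\ll W+\sqrt W\log(2T)$.

*Forms with $b=2a-d$ and $1\le d\le2a$.* Here
$$W\ge-\Delta=4a(c-a)+d(4a-d).$$
So $a\le W$, $c-a\le W/a$ and $d\le\min(2a,W/a)$. A fixed $a\le\sqrt W$ contributes
$$\ll a\sum_{c\le2W/a}(ac)^{-1/2}\ll\sqrt W .$$
A fixed $a$ with $\sqrt W<a\le W$ contributes $\ll W^2/a^3$. The total is $O(W)$.

*Forms with $b=a+c+d$ and $d\ge0$.* Here
$$W\ge\Delta=(c-a)^2+2d(a+c)+d^2 .$$
Put $\kappa_c=\min(1,\sqrt W/c)$. Then $c-a\le\sqrt W$ and $d\le\sqrt W\kappa_c$. For fixed $c$ we have $\sum_a(ac)^{-1/2}\ll\kappa_c$. The total is
$$\ll\sum_{c\le2T}\kappa_c\big(1+\sqrt W\kappa_c\big)\ll\sqrt W\log(2T)+W.\qquad∎$$

**Proposition 5.2.** *Fix $C\ge1$, and let $S(p)$ be the number of $C$-special integers modulo $p$. Then*
$$\sum_{p\le N}S(p)\ll_C N\log N,\qquad S(p)\ll_{C,\varepsilon}p^{1/2+\varepsilon}.$$

*Proof.* We may assume $p>C$, and we may fix $c_0$ and $c_1$. Write $\tau$ for the divisor function.

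If $AX\equiv c_0$, then $X$ divides a non-zero integer $tp+c_0$ with $|t|\le2C$. For these $X$, both bounds follow from $\sum_{m\le x}\tau(m)\ll x\log x$ and $\tau(m)\ll m^\varepsilon$.

For the quadratic congruence, put $f_A(X)=AX^2+c_1X+c_0$. Let $\nu_A(t)$ be the number of roots of $f_A$ modulo $t$. A root gives
$$\beta=2AX+c_1\bmod 2t,\qquad\Delta=c_1^2-4Ac_0,$$
with $\beta^2\equiv\Delta\pmod{4t}$. The integer $\Delta$ determines $A$.

Suppose two roots $X,X'$ give the same $\beta$. Then $AX\equiv AX'\pmod t$, and so $(X-X')(AX+c_1)\equiv0\pmod t$. Multiplying by $X$ gives $c_0(X-X')\equiv0\pmod t$. Thus the map is at most $|c_0|$-to-one, and
$$\sum_{|A|\le W}\nu_A(t)\le C\,\mathcal R(t,5C^2W)\qquad(W\ge1).\tag{16}$$

*The pointwise bound.* There are $O(\sqrt p)$ integers with $|X|\le\sqrt p$. The others have $|A|\le C\sqrt p$, so by (16) their number is $\ll\mathcal R(p,5C^3\sqrt p)$. The congruence $\beta^2\equiv\Delta\pmod{4p}$ has $\ll p^\varepsilon\gcd(\Delta,4p)^{1/2}$ solutions. Moreover
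$$\sum_{|\Delta|\le W}\gcd(\Delta,4p)^{1/2}\ll\sqrt p+W\tau(4p).$$
The pointwise bound follows.

*The average bound.* By dyadic summation it suffices to treat $N/2<p\le N$. The cases $A=0$ and $|X|\le4C$ give $O(1)$ values of $X$ for each $p$.

In all other cases $|f_A(X)|\asymp|A|X^2$, and $t=|f_A(X)|/p$ is a positive integer. The triple $(A,X,t)$ determines $p$. Restrict to $U\le|X|<2U$ and $W\le|A|<2W$, where $U$ and $W$ are powers of $2$ with $UW\le CN$. Then
$$t\asymp T:=WU^2/N\ll U .$$
If there is any such triple, then $T\gg1$. By (16) and Lemma 5.1, the number of triples is
$$\ll\frac UT\sum_{t\ll T}\ \sum_{|A|\le2W}\nu_A(t)\ll UW+U\sqrt W\log N .$$
Summing over $U\le CN/W$ gives $O(N+NW^{-1/2}\log N)$. Summing over $W$ gives $O(N\log N)$. ∎

## 6. Proofs of the main theorems

### Proof of Theorem B

Take $C_0$, $B$ and $C$ from Proposition 2.1, Proposition 3.2 and Theorem 4.1, with $C\ge2$. For $p\le C$, put $R(p)=\mathbb Z/p$. For $p>C$, let $R(p)$ consist of the residues of those $q$ prime to $p$ for which at least one of the following holds:

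- (a) $|q|\le C_0$;
- (b) alternative (3) of Proposition 2.1 holds;
- (c) $(q,h)$ is $B$-balanced modulo $p$ for some $h$.

For $p>C$, first homology forces any other surgery description of $K(p/q)$ to have slope $p/q'$ with $q'\ne0$. By Propositions 2.1 and 3.2, every non-cable slope $p/q\in\mathcal S(K)$ then has $q\bmod p\in R(p)$.

Condition (a) gives $O(1)$ residues. In (b), the non-zero integer $rs$ is determined by $K$, since it is the fibre slope on $\partial E(K)$. So (b) gives at most $2\sum\tau(|p+t|)$ residues, summed over $|t|\le C_0$ with $p+t\ne0$. Both contributions satisfy the required bounds.

For (c), put $k\equiv qh$. By Theorem 4.1, either $h$ or some $\langle nk\rangle$ with $n\le200$ is special. Given $n$, the residue $nk$ leaves at most $n$ possibilities for $k$. Given $c$, each of the units $h$ and $k$ determines the other through $hk\equiv c$. Together they determine $q\bmod p$. So (c) gives $O(S(p))$ residues, and Proposition 5.2 completes the proof. ∎

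### Proof of Theorem A

We first count the cable slopes $(mrs+1)/(ms^2)$ of height at most $N$. These fractions are in lowest terms.

The triples $(m,r,s)$ with $|r|<s$ contribute
$$\ll\sum_{s\le\sqrt N}s\cdot N/s^2\ll N\log N .$$

If $|r|>s$, the slope has absolute value greater than $1$, and its height is $|mrs+1|$. The number of ordered coprime pairs of positive integers with product at most $x$ is $\frac6{\pi^2}x\log x+O(x)$. So the number with $r>s\ge2$ is $\frac3{\pi^2}x\log x+O(x)$. Allowing for the signs of $m$ and $r$, the number of triples is
$$4\sum_{1\le m\le N}\frac3{\pi^2}\,\frac Nm\log\frac Nm+O(N\log N)=\frac6{\pi^2}N\log^2N+O(N\log N).$$

Suppose two triples give the same slope, so that $|q|=|m|s^2=|m'|s'^2$. If $mm'>0$, then $r/s=r'/s'$ and the triples coincide. If $mm'<0$, then
$$2/|q|=|r/s-r'/s'|\ge1/(ss'),$$
so $|mm'|\le4$. Only $O(N\log N)$ triples have $|m|\le4$.

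Hence there are $\frac6{\pi^2}N\log^2N+O(N\log N)$ cable slopes of height at most $N$. All but $O(N\log N)$ of them have absolute value greater than $1$. The same holds with $1$ replaced by any fixed $\varepsilon$. Indeed, a cable slope of absolute value less than $\varepsilon$ has $|r|<(\varepsilon+1)s$, and the first estimate above applies. All cable slopes lie in $\mathcal S(K)$.

By Theorem B and partial summation, the number of non-cable slopes in $\mathcal S(K)$ of height at most $N$ is at most
$$1+\sum_{p\le N}|R(p)|\,(2N/p+1)\ll N\log^2N .$$
Those with $|p/q|\ge\varepsilon$ have $|q|\le p/\varepsilon$. Their number is therefore at most
$$(2/\varepsilon+1)\sum_{p\le N}|R(p)|\ll_{K,\varepsilon} N\log N .$$
Both assertions follow. ∎

### Proof of Theorem C

For (1) and (2) we may mirror and assume $q>0$. Suppose $K(p/q)\cong K'(p/q')$ with $(K',q')\ne(K,q)$. Since $q$ is squarefree, $p/q$ is not a cable slope. We may also assume $p>C_0q$. So Proposition 2.1 gives $|q'|\le C_0$.

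Take $k$ as in the proof of Proposition 3.2, so that $k^2\equiv qq'\pmod p$. Now normalise its sign so that $0<k\le p/2$. Put
$$F(i)=\tfrac12\big(D(i+k)-D(i)\big).$$
By Lemma 3.1 and (3), $|F|\le1+V_0$. By (2),
$$F(i+q)-F(i)=k/p\qquad(0\le i<p-k).$$
This range contains at least $p/(2q)$ of the numbers $0,q,2q,\dots$. Summing over them gives $k\le4(1+V_0)q$.

If $p>Cq^2$ with $C=C(K)$ large, the congruence $k^2\equiv qq'$ must therefore be an equality. As $q$ is squarefree, $q'$ is a positive multiple of $q$. In particular $q\le q'\le C_0$. This is impossible for $q>C_0$, which proves (1).

For (2), it remains to exclude $q<q'\le C_0$. By formulas (1) and (3), the largest correction term of $K(p/q)$ is at least $p/(4q)-O_K(1)$. Every correction term of $K'(p/q')$ is at most $p/(4q')+O_K(1)$. For large $p$ these bounds are incompatible. (For $q=1$, this last comparison appears in [KS, Proposition 5.2].)

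Part (3) follows from (2) and two theorems of McCoy [Mc2]. A hyperbolic knot has only finitely many non-characterising slopes with $|q|\ge3$. A hyperbolic knot with a positive L-space surgery has only finitely many non-characterising slopes other than negative integers. ∎
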